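\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Pu}{\mathbb P_{\rm u}}
\newcommand{\ass}{\alpha_{\rm ss}}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\LL}{\mathbb L}

\begin{document}

\title[A short proof of blow-up for the Boltzmann equation]{A short proof of blow-up for the cut-off Boltzmann equation with very hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

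\begin{abstract}
Jiang, Shao, Wei, Zhang and Zhou recently proved that the three-dimensional cut-off Boltzmann equation with exponent $\sqrt3<\gamma\le2$ has smooth, positive, bounded solutions whose density blows up in finite time. We give a short proof of their theorem in full. The main tool is the velocity weight $1/m$, where $m$ is the sum of a Maxwellian and a small polynomial tail. The dissipation is linear in $m$, so uniform coercivity follows by adding a Gaussian and a polynomial inequality. One linear energy estimate, the linearized Euler flow on one ball, and the contraction principle then produce the solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study singularity formation for the Boltzmann equation
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=\frac1\eps Q(f,f),\qquad (t,x,v)\in[0,T)\times\R^3\times\R^3,
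\end{equation}
with Knudsen number $\eps>0$ and collision operator
\[
Q(f,g)(v):=\int_{\R^3}\int_{\mathbb S^2}B_\gamma\,(f_*'g'-f_*g)\dd\omega\dd v_*,\qquad B_\gamma:=\frac{|v-v_*|^\gamma}{4\pi},\qquad \sqrt3<\gamma\le2 .
\]
As usual, $f_*,g',f_*'$ stand for the values at $v_*,v',v_*'$, where
\[
v':=\frac{v+v_*}2+\frac{|v-v_*|}2\,\omega,\qquad v_*':=\frac{v+v_*}2-\frac{|v-v_*|}2\,\omega .
\]

For the classical cut-off kernels, global solutions are known near equilibrium, since the work of Ukai \cite{Ukai}, and in the renormalized sense of DiPerna and Lions \cite{DL} for large data. As $\eps\to0$, smooth solutions of the compressible Euler equations can be approximated by solutions of the Boltzmann equation; see Caflisch \cite{Caf} and Guo, Jang and Jiang \cite{GJJ}. These limit theorems stop short of the first Euler singularity.

Smooth self-similar Euler implosions were discovered by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}. The monatomic case, which is the one relevant to \eqref{eq:B}, is due to Shao, Wang, Wei and Zhang \cite{SWWZ}. Bedrossian, Chen, Gualdani, Ji, Vicol and Yang \cite{BCGJVY} observed that for $\gamma>\sqrt3$ the local Knudsen number tends to zero along such an implosion, and they used this to construct singularities of the Landau equation. Golding, Henderson and Silvestre \cite{GHS} showed that these profiles cannot be used in this way when $\gamma<\sqrt3$. For \eqref{eq:B}, blow-up was proved by Jiang, Shao, Wei, Zhang and Zhou \cite{JSWZZ}. Theirs is the only earlier proof that we know of, and our purpose is to give a simpler one.

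Let $\mu(v):=(2\pi)^{-3/2}\e^{-|v|^2/2}$, $\rho_f:=\int f\dd v$, and
\[
\mathcal H(f\mid\mu):=\iint\Big(f\log\frac f\mu-f+\mu\Big)\dd v\dd x .
\]
We call $f$ \emph{invariant} if $f(t,Ox,Ov)=f(t,x,v)$ for all $O\in SO(3)$. The following is \cite[Theorem 1.1]{JSWZZ}, with $\mu$ as the Maxwellian at spatial infinity.

\begin{theorem}\label{thm:main}
Let $\sqrt3<\gamma\le2$. Let $(r,U,\vartheta)$ be any of the Euler profiles of Theorem~\ref{thm:profile} with
\[
\frac{3+\gamma}{2+\gamma}<r<3-\sqrt3,
\]
and put $\ass:=(r-1)/r$. There are $T,\eps_0,C>0$ such that, for every $0<\eps\le\eps_0$, equation \eqref{eq:B} has a strictly positive invariant solution $f\in C^\infty([0,T)\times\R^3\times\R^3)$ with the following properties.
\begin{enumerate}
\item The datum $f_0=f(0)$ equals $\mu$ for $|x|\ge5$. For all $0\le t<T$,
\[
\mathcal H(f(t)\mid\mu)\le\mathcal H(f_0\mid\mu)<\infty,\qquad \iint(1+|v|^2)|f(t)-\mu|\dd v\dd x<\infty .
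\]
\item $\sup_{0\le t<T}\|f(t)\|_{L^\infty_{x,v}}\le C$.
\item For every $L<\infty$, as $t\uparrow T$,
\[
\sup_{|y|\le L}\big\|f\big(t,(T-t)^{1/r}y,(T-t)^{-\ass}(U(y)+\vartheta(y)\xi)\big)-\mu(\xi)\big\|_{L^2_\xi}\longrightarrow0,
\]
and $\rho_f(t,0)=\vartheta(0)^3(T-t)^{-3\ass}(1+o(1))\to\infty$.
\item For every $\delta_x\in(0,1]$ there is $c>0$ such that, for all $t$ close to $T$,
\[
\sup_{x_1\ne x_2,\ v}\frac{|f(t,x_1,v)-f(t,x_2,v)|}{|x_1-x_2|^{\delta_x}}\ge c\,(T-t)^{-\delta_x/r}.
\]
\end{enumerate}
\end{theorem}

Such profiles exist, because $\gamma>\sqrt3$ is equivalent to $\frac{3+\gamma}{2+\gamma}<3-\sqrt3$.

\begin{remark}[Results used without proof]
As in \cite{JSWZZ}, the profiles are taken from \cite{SWWZ}, whose construction has one computer-assisted step. Beyond textbook analysis and the standard collision identities, we use three classical facts: the Cauchy theory of symmetric hyperbolic systems \cite{Kato,Majda}, the spectral gap for hard spheres \cite{Grad,BM}, and the discreteness of the spectrum outside the essential spectral radius \cite{EN}. No result of \cite{JSWZZ} or \cite{BCGJVY} is used.
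\end{remark}

\begin{remark}[Comparison with \cite{JSWZZ}]
The overall strategy is that of \cite{BCGJVY,JSWZZ}. We borrow two further ideas from \cite{JSWZZ}. One is to use a velocity weight that changes from Gaussian to polynomial at a radius tied to the local Knudsen number. The other is to differentiate at fixed physical velocity and to estimate the macroscopic and microscopic derivatives through a single unknown.

The following parts of \cite{JSWZZ} have no counterpart here:
\begin{itemize}
\item the kernel estimates for the conjugated collision operator;
\item the nonlinear decomposition around the Maxwellian of the unknown solution;
\item the second spatial weight, the hierarchy of velocity weights, and the energy for velocity derivatives;
\item the spectral theory of the Euler linearization on $\R^3$ imported from \cite{BCGJVY}, and the local correction of its energy;
\item the nonlinear local theory, the continuation criterion, and the Brouwer argument.
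\end{itemize}
\end{remark}

\medskip
\noindent\textbf{Ideas of proof.} Let $M$ be the local Maxwellian of an imploding Euler flow, and let $\kappa(t,x)\le\eps$ be its local Knudsen number.

\begin{enumerate}[(i)]
\item \emph{An additive weight.} We measure perturbations in $L^2(1/m)$, where $m=\mu+\kappa^2\jb v^{-2\ell}$ in the local velocity frame. If $L$ is the linearized collision operator and $h=m\phi$, then
\[
\int\frac{hLh}m=\int\phi\,L(\mu\phi)+\kappa^2\int\phi\,L(\jb v^{-2\ell}\phi).
\]
The first term is the classical Dirichlet form. The second is negative up to an error at bounded velocities, which is harmless because of the factor $\kappa^2$. This gives coercivity uniformly in $\kappa$. The device is related to the splittings in \cite{Caf,GMM}, but it leaves the equation unsplit.

\item \emph{A linear problem.} After the first Hilbert corrector is subtracted, the perturbation is $o(\kappa^{1/2})$, and the quadratic term can be treated as a source. The whole problem thus reduces to one linear estimate around $M$.

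\item \emph{One energy.} In a shrinking core $|x|\lesssim(T-t)^{1/r}$, the highest derivatives are damped by the repulsivity of the profile. As in \cite{CLGSSS}, we use both the radial and the angular repulsivity; here they yield a pointwise inequality. Outside the core, all derivatives are damped by a bounded weight, in the manner of Alinhac's ghost weight \cite{Ali}.

\item \emph{Euler flow on a ball.} The energy estimate leaves only the lower derivatives of five moments in the core. No sound wave enters the core, so these moments solve the linearized Euler equations on a ball without boundary condition (compare \cite{MRRS}). This flow is quasi-compact, by the argument of \cite{Hen}. Its finitely many bad modes are removed by solving a square linear system, as in the Lyapunov--Perron method.

\item \emph{Regularity comes last.} Positivity and smoothness follow from a linear Cauchy problem. The uniform bound follows from Carleman's representation \cite{Car} and the maximum principle.
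\end{enumerate}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:road} states the intermediate results and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:bg} builds the Euler background, and Section~\ref{sec:coll} contains the collision estimates. The linear problem occupies Sections~\ref{sec:euler}--\ref{sec:modes}. Qualitative statements are proved in Appendix~\ref{app}.

\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item We write $\jb v:=(1+|v|^2)^{1/2}$, $\|g\|_{L^2_n}:=\|\jb v^ng\|_{L^2_v}$ and $\|G\|_{\LL_n}:=\|\jb x^2\jb v^nG\|_{L^2_{x,v}}$.
\item We write $D:=\partial_t+v\cdot\nabla_x$ and $\partial^\alpha:=\partial_x^\alpha$. Derivatives in $(t,x)$ are always taken at fixed $v$.
\item We split $Q(f,g)=Q^+(f,g)-\nu[f]g$, where $\nu[f]:=|\cdot|^\gamma*f$, and put $L_fg:=Q(f,g)+Q(g,f)$. Note that $Q^+$ is symmetric.
\item A function of $v$ is \emph{microscopic} if its moments against $1,v,|v|^2$ vanish. Every $L_fg$ is microscopic, and so are the $(t,x)$-derivatives of a microscopic function.
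\item Outside Appendix~\ref{app}, constants are independent of $(t,x)$ and $\eps$ unless stated otherwise, and $\eps$ is small.
\end{itemize}

\section{A road map of the proof}\label{sec:road}

\subsection{The imploding Euler background}
For density $\theta^3$, velocity $u$ and temperature $\theta^2$, the monatomic Euler equations are
\begin{equation}\label{eq:euler}
\partial_tu+u\cdot\nabla u+5\theta\nabla\theta=0,\qquad \partial_t\theta+u\cdot\nabla\theta+\tfrac13\theta\Div u=0 .
\end{equation}
Put $\cs:=\sqrt{5/3}$, $\tau:=T-t$ and $y:=x/\tau^{1/r}$.

\begin{theorem}[{\cite[Theorem 1.1]{SWWZ}}]\label{thm:profile}
For each $r$ in a sequence in $(1,3-\sqrt3)$ converging to $3-\sqrt3$, there are smooth radial $U:\R^3\to\R^3$ and $\vartheta:\R^3\to(0,\infty)$, and $c_*>0$, such that $(u_{\rm p},\theta_{\rm p}):=\tau^{-\ass}(U,\vartheta)(y)$ solves \eqref{eq:euler} and
\begin{gather}
\vartheta\gtrsim\jb y^{1-r},\qquad |\nabla^j(U,\vartheta)|\lesssim_j\jb y^{1-r-j}\quad(j\ge0),\label{eq:decay}\\
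\tfrac1r+e\cdot\nabla U(y)\,e-\cs|\nabla\vartheta(y)|\ge c_*\qquad(y\in\R^3,\ e\in\mathbb S^2).\label{eq:rep}
\end{gather}
\end{theorem}

In the notation of \cite{SWWZ}, $U=\mathbf U_E/r$ and $\vartheta=S_E/(\sqrt{15}\,r)$. The eigenvalues of the symmetric matrix $r\nabla U$ are $U_E'(|y|)$ and $U_E(|y|)/|y|$, so \eqref{eq:rep} combines the two repulsivity inequalities stated there.

Fix $r$ as in Theorem~\ref{thm:main}. Then $\eta:=(3+\gamma)\ass-1\in(0,1)$. Let $R:=1+2r\sup(|U|+\cs\vartheta)$. We define a local length, a local rate and the local Knudsen number by
\[
d:=\min\big\{1,\max\{|x|,R\tau^{1/r}\}\big\},\qquad \lambda:=d^{-r},\qquad \kappa:=\eps d^{r\eta}.
\]
The \emph{core} is the region $\mathcal C:=\{(t,x):|y|<R\}$.

\begin{proposition}\label{prop:bg}
There are $T>0$ with $RT^{1/r}<1$ and a smooth radial solution $(u,\theta)$ of \eqref{eq:euler} on $[0,T)\times\R^3$ which equals $(u_{\rm p},\theta_{\rm p})$ for $|x|\le2$, equals $(0,1)$ for $|x|\ge5$, and satisfies
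\begin{equation}\label{eq:bg}
\theta\asymp d^{1-r},\qquad |\partial_t^i\nabla^j(u,\theta)|\lesssim_{i,j}\theta\lambda^id^{-j}\quad(i,j\ge0).
\end{equation}
\end{proposition}

We fix this solution and set $\xi:=(v-u)/\theta$, $\mathrm d\xi:=\theta^{-3}\mathrm dv$ and $M:=\mu(\xi)$. Then
\begin{equation}\label{eq:scales}
\theta\asymp d\lambda,\qquad \frac{\theta^{3+\gamma}}\eps\asymp\frac\lambda\kappa,\qquad |\partial_td|\lesssim d\lambda,\qquad|\nabla d|\le1,\qquad \jb v\lesssim\theta\jb\xi .
\end{equation}
We have $\partial\xi=-\theta^{-1}(\partial u+\xi\,\partial\theta)$ for each derivative $\partial$ in $(t,x)$. By \eqref{eq:bg}, the operator $\lambda^{-i}d^{|\alpha|}\partial_t^i\partial^\alpha$ therefore maps a polynomial $P(\xi)$ to a polynomial of no larger degree, and maps $P(\xi)M$ to a polynomial times $M$, in both cases with bounded coefficients. We use this without further comment.

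Since $\nu[M]\asymp\theta^{3+\gamma}\jb\xi^\gamma$, we can fix $c_0>0$ and $\ell$ with
\begin{equation}\label{eq:ell}
\nu[M]\ge4c_0\theta^3\jb v^\gamma,\qquad \ell:=6+64/c_0 .
\end{equation}

\subsection{The velocity weight and collision estimates}
The five polynomials
\[
\psi(\xi):=\Big(\xi_1,\xi_2,\xi_3,\frac{|\xi|^2}{\sqrt{15}},\frac{|\xi|^2-5}{\sqrt{10}}\Big)
\]
are orthonormal in $L^2(\mu\dd\xi)$. Put $\Psi:=\psi(\xi)M$ and $\Pi g:=\int\psi g\dd\xi\in\R^5$. Then $L_M\Psi=0$, and every $g$ decomposes as
\begin{equation}\label{eq:dec}
g=z\cdot\Psi+h,\qquad z=\Pi g,\qquad h\text{ microscopic}.
\end{equation}
If $g$ is invariant, then $z$ is \emph{radial}, that is, $z(Ox)=\operatorname{diag}(O,1,1)z(x)$ for $O\in SO(3)$.

At each point $(t,x)$ we define
\[
m:=\mu(\xi)+\kappa^2\jb\xi^{-2\ell},\qquad (g,\tilde g):=\int\frac{g\tilde g}m\dd\xi,\qquad \|g\|^2:=(g,g),\qquad\|g\|_\pm:=\|\jb\xi^{\pm\gamma/2}g\| .
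\]
Since $M\le m\lesssim\jb\xi^{-2\ell}$, $\ell\ge6$ and $\gamma\ge1$, we have
\begin{equation}\label{eq:elem}
\|P(\xi)M\|_+\lesssim_P1,\qquad \int\jb\xi^3|g|\dd\xi\lesssim\|g\|_-,\qquad \|vg\|_-\lesssim\theta\|g\|_+ .
\end{equation}

\begin{proposition}\label{prop:coll}
For all $g,\tilde g$ and all microscopic $h$ with finite $\|\cdot\|_+$ norms,
\begin{align}
(\eps^{-1}L_Mh,h)&\le-c\,\frac\lambda\kappa\|h\|_+^2,\label{eq:coer}\\
\|\eps^{-1}Q(g,\tilde g)\|_-&\lesssim\frac\lambda\kappa\big(\|g\|\|\tilde g\|_++\|g\|_+\|\tilde g\|\big).\label{eq:bil}
\end{align}
Moreover, whenever the right-hand sides are finite,
\begin{gather}
|(g,\Psi)-\Pi g|\lesssim\kappa\|g\|_-,\label{eq:orth}\\
\sup_v|Q^+(g,g)|\lesssim\theta^{3+\gamma}\|g\|^2,\label{eq:gainsup}\\
\lambda^{-1}|\partial_t\log m|+d|\nabla_x\log m|\lesssim\min\{\jb\xi^2,|\log\kappa|\}.\label{eq:logm}
\end{gather}
\end{proposition}

\subsection{The linear problem}
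For functions of $(t,x,v)$ and of $(t,x)$ we use the pointwise norms
\[
\|g\|_k^2:=\sum_{|\alpha|\le k}\|d^{|\alpha|}\partial^\alpha g\|^2,\qquad \|g\|_{k,\pm}^2:=\sum_{|\alpha|\le k}\|d^{|\alpha|}\partial^\alpha g\|_\pm^2,\qquad |z|_k^2:=\sum_{|\alpha|\le k}|d^{|\alpha|}\partial^\alpha z|^2 .
\]
Given an integer $K\ge6$ and $a\in(1,2)$, let $\Omega:=\jb x^4d^{-3}\kappa^{-a}$. Let $X$ and $Y$ be the Banach spaces of invariant functions on $[0,T)\times\R^6$ with norms
\begin{align*}
\|g\|_X^2&:=\operatorname*{ess\,sup}_t\int\Omega\|g\|_K^2\dd x+\iint\Omega\lambda\|g\|_{K,+}^2\dd x\dd t,\\
\|F\|_Y^2&:=\iint\Omega\lambda^{-1}\big(|\Pi F|_K^2+\kappa\|F\|_{K,-}^2\big)\dd x\dd t .
\end{align*}
For initial data we write $\|h_0\|_{\rm in}^2:=\int\Omega\|h_0\|_K^2\dd x$, with the weights taken at $t=0$. For a field $\zeta:\R^3\to\R^5$ we define the initial datum
\[
I\zeta:=\zeta(y)\cdot\Gamma^{-1}\psi(\xi)\mu(\xi)^2\big|_{t=0},\qquad \Gamma:=\int\psi\otimes\psi\,\mu^2\dd\xi .
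\]
Then $\Pi I\zeta=\zeta(y)$ and $|I\zeta|\lesssim|\zeta(y)|M$. If $\zeta$ is radial, then $I\zeta$ is invariant.

\begin{proposition}\label{prop:lin}
There are $K\ge6$, $a\in(1,2)$ and a finite-dimensional normed space $\mathcal Z$ of smooth radial fields supported in $\{|y|\le2R\}$ such that the following holds for all small $\eps$. For every $F\in Y$ and every invariant microscopic $h_0$ with $\|h_0\|_{\rm in}<\infty$, there is a unique pair $(g,\zeta)\in X\times\mathcal Z$ with
\begin{equation}\label{eq:lin}
Dg=\eps^{-1}L_Mg+F,\qquad g(0)=h_0+I\zeta .
\end{equation}
It satisfies $\|g\|_X+\eps^{-a/2}\|\zeta\|_{\mathcal Z}\lesssim\|F\|_Y+\|h_0\|_{\rm in}$.
\end{proposition}

\subsection{The corrector, the quadratic term and regularity}

\begin{lemma}\label{lem:corr}
There is an invariant microscopic $\chi$ with $L_M\chi=\eps DM$ and
\[
\|\chi\|_X+\|D\chi\|_Y+\|\chi(0)\|_{\rm in}\lesssim\eps^{1-a/2}.
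\]
\end{lemma}

\begin{lemma}\label{lem:prod}
For $g,\tilde g\in X$ we have $\|\eps^{-1}L_g\tilde g\|_Y\lesssim\|g\|_X\|\tilde g\|_X$. For almost every $t$ and every $x$,
\begin{equation}\label{eq:pt}
\|g(t,x)\|\lesssim\kappa^{1/2}\|g\|_X .
\end{equation}
\end{lemma}

By \eqref{eq:pt} and \eqref{eq:elem}, if $\|g\|_X\le1$ and $\eps$ is small, then $f=M+g$ satisfies
\begin{equation}\label{eq:freq}
\tfrac12\nu[M]\le\nu[f]\le2\nu[M],\qquad\|f\|_{L^1_v}\le2\theta^3 .
\end{equation}

\begin{proposition}\label{prop:reg}
Let $\eps$ be small and $\|g\|_X\le1$. Suppose that $f=M+g$ solves \eqref{eq:B}, that $f(0)\ge0$, and that $f(0)-\mu$ is a Schwartz function. Then $f$ is nonnegative and smooth on $[0,T)\times\R^6$, and $f-\mu\in L^\infty(0,t_1;\LL_n)$ for all $n$ and all $t_1<T$.
\end{proposition}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Construction.} Let $\mathcal S(F,h_0)$ be the function $g$ of Proposition~\ref{prop:lin}. By uniqueness, $\mathcal S$ is linear. Consider the map
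\[
\mathcal M(g):=\chi+\mathcal S\big(\eps^{-1}Q(g,g)-D\chi,\,-\chi(0)\big).
\]
We have $Q(g,g)-Q(\tilde g,\tilde g)=\frac12L_{g+\tilde g}(g-\tilde g)$. Hence Lemmas~\ref{lem:corr} and \ref{lem:prod} give
\[
\|\mathcal M(0)\|_X\lesssim\eps^{1-a/2},\qquad \|\mathcal M(g)-\mathcal M(\tilde g)\|_X\lesssim\|g+\tilde g\|_X\|g-\tilde g\|_X .
\]
As $a<2$, for small $\eps$ there is a fixed point $g$ with $\|g\|_X\lesssim\eps^{1-a/2}$. It satisfies
\[
Dg=\eps^{-1}L_Mg-DM+\eps^{-1}Q(g,g),\qquad g(0)=I\zeta,\qquad\|\zeta\|_{\mathcal Z}\lesssim\eps .
\]
Thus $f:=M+g$ is an invariant solution of \eqref{eq:B}. Its datum $f_0=M(0)+I\zeta$ lies between $M(0)/2$ and $2M(0)$, and $f_0-\mu$ is a Schwartz function vanishing for $|x|\ge5$. By Proposition~\ref{prop:reg}, $f$ is smooth and nonnegative. By Fatou's lemma, \eqref{eq:pt} then holds for every $t$.

\emph{Pointwise bounds.} We have $\|f\|\lesssim1$. So \eqref{eq:gainsup} and \eqref{eq:freq} give $Q^+(f,f)\le C\nu[f]$, with $C\ge1$ independent of $\eps$. Therefore
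\[
-\nu[f]f\le\eps Df\le\nu[f](C-f).
\]
Integrating along characteristics, we get $f\le C$, which is (2). We also get $f\ge\exp(-C'\jb v^2)>0$ on $[0,t_1]$, for each $t_1<T$ and some $C'=C'(t_1,\eps)$.

\emph{Moments and entropy.} Since $\jb x^{-2}\in L^2(\R^3)$, Proposition~\ref{prop:reg} shows that $\jb v^n(f-\mu)\in L^\infty(0,t_1;L^1_{x,v})$ for all $n$. The same is then true of $\jb v^nQ(f,f)$, because $Q(f,f)=\frac12L_{f+\mu}(f-\mu)$ and $f$ has bounded moments by \eqref{eq:pt}. The pointwise bounds give $|\log(f/\mu)|\le C''\jb v^2$ on $[0,t_1]$. The function $\Phi:=f\log(f/\mu)-f+\mu$ satisfies
\[
0\le\Phi\le(f-\mu)\log(f/\mu),\qquad \eps D\Phi=Q(f,f)\log(f/\mu).
\]
Hence $\Phi$ and $D\Phi$ are integrable. We integrate along characteristics and use Boltzmann's inequality $\int Q(f,f)\log(f/\mu)\dd v\le0$. This proves (1).

\emph{The singularity.} If $|y|\le L$ and $t$ is close to $T$, then $(u,\theta)=(u_{\rm p},\theta_{\rm p})$ and $\kappa\lesssim_L\tau^\eta$. By \eqref{eq:pt},
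\[
\|\jb\xi^\ell(f-M)\|_{L^2_\xi}\lesssim_L\tau^{\eta/2}.
\]
Since $\rho_f=\theta^3\int f\dd\xi$, this proves (3). In particular, for each fixed $y$,
\[
f(t,\tau^{1/r}y,\tau^{-\ass}w)\longrightarrow\mu\Big(\frac{w-U(y)}{\vartheta(y)}\Big)\quad\text{in }L^2_w .
\]
By \eqref{eq:decay} there is $y_*$ with $\vartheta(y_*)\ne\vartheta(0)$, so the limits at $y_*$ and at $0$ differ. Hence $\sup_v|f(t,\tau^{1/r}y_*,v)-f(t,0,v)|$ stays bounded below as $t\uparrow T$. This proves (4).
\end{proof}

\section{Construction of the Euler background}\label{sec:bg}

\begin{proof}[Proof of Proposition~\ref{prop:bg}]
By \eqref{eq:decay},
\begin{equation}\label{eq:up}
\theta_{\rm p}\asymp(\tau^{1/r}+|x|)^{1-r},\qquad |\nabla^j(u_{\rm p},\theta_{\rm p})|\lesssim_j(\tau^{1/r}+|x|)^{1-r-j}.
\end{equation}
Take a smooth radial cutoff $0\le\varphi\le1$, equal to $1$ on $\{1\le|x|\le3\}$ and supported in $\{\frac12<|x|<4\}$. The data $\varphi\,(u_{\rm p},\theta_{\rm p})|_{t=0}+(1-\varphi)(0,1)$ have all derivatives bounded, and second component bounded below, uniformly in $T\le1$. System \eqref{eq:euler} is symmetric hyperbolic in $(u,\sqrt{15}\,\theta)$. By \cite{Kato,Majda}, these data generate a smooth radial solution with the same uniform bounds on a time interval independent of $T$.

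Choose $T$ small. By finite speed of propagation, for $t<T$ this solution equals $(u_{\rm p},\theta_{\rm p})$ on $\{\frac32\le|x|\le\frac52\}$ and equals $(0,1)$ on $\{|x|\ge5\}$. We use it for $|x|\ge2$, and we use $(u_{\rm p},\theta_{\rm p})$ for $|x|\le2$. The case $i=0$ of \eqref{eq:bg} follows from \eqref{eq:up}. The general case follows from \eqref{eq:euler} by induction on $i$.
\end{proof}

\section{The velocity weight and collision estimates}\label{sec:coll}

\subsection{Polynomial and Gaussian estimates}
For a collision, write
\[
v-v_*=\varrho\,e,\qquad v'-v_*=\sigma\varrho\,n,\qquad \varrho,\sigma\ge0,\quad e,n\in\mathbb S^2 .
\]
Then $\sigma^2=(1+e\cdot\omega)/2$, $n\cdot e=\sigma$ and $|v_*'-v_*|=\sqrt{1-\sigma^2}\,\varrho$. Under the probability $\mathrm d\omega/4\pi$, the variable $\sigma^2$ is uniform on $[0,1]$. Given $\sigma$, the vector $n$ is uniform on the circle $\{n\cdot e=\sigma\}$.

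Let $Q_>(f,g)$ be the part of $Q^+(f,g)$ where $|v_*'|\le|v'|$. The symmetry $\omega\mapsto-\omega$ gives $Q^+(f,g)=Q_>(f,g)+Q_>(g,f)$. The next lemma is an inequality of Povzner type; compare \cite{GMM}.

\begin{lemma}\label{lem:gain}
For $k\ge1$,
\[
\|Q_>(f,g)\|_{L^2_k}\le\frac8k\|f\|_{L^1}\|g\|_{L^2_{k+\gamma}}+C_k\|f\|_{L^2_3}\|g\|_{L^2_{k+\gamma-1}} .
\]
\end{lemma}

\begin{proof}
We may assume $f,g\ge0$. Let $\phi\ge0$ with $\|\phi\|_{L^2}=1$. The pre-post collisional change of variables gives
\[
\int Q_>(f,g)\jb v^k\phi\dd v=\iiint_{|v_*|\le|v|}B_\gamma f_*g\,\jb{v'}^k\phi(v')\dd\omega\dd v\dd v_* .
\]
In this region, $|v-v_*|^\gamma\le4\jb v^\gamma$ and
\[
\jb{v'}^k\le(\sigma\jb v+2\jb{v_*})^k\le\sigma^k\jb v^k+C_k\jb{v_*}\jb v^{k-1}.
\]
Fix $v_*$, and let $\phi_\sigma(v)$ be the mean of $\phi(v')$ given $\sigma$. If $e$ is uniform on $\mathbb S^2$, then so is $n$. Jensen's inequality and polar coordinates around $v_*$ therefore give $\|\phi_\sigma\|_{L^2_v}\le\sigma^{-3/2}$. By the Cauchy--Schwarz inequality in $v$, the integral is at most
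\[
4\int f_*\int_0^1\Big(\sigma^k\|g\|_{L^2_{k+\gamma}}+C_k\jb{v_*}\|g\|_{L^2_{k+\gamma-1}}\Big)\sigma^{-3/2}\,2\sigma\dd\sigma\dd v_* .
\]
Finally, $\int_0^1\sigma^{k-1/2}\dd\sigma\le1/k$ and $\|\jb vf\|_{L^1}\lesssim\|f\|_{L^2_3}$.
\end{proof}

Write $L_f=\mathcal K_f-\nu[f]$, where $\mathcal K_fg:=2Q^+(f,g)-\nu[g]f$. Note that $|\nu[f]|\lesssim\jb v^\gamma\|f\|_{L^2_4}$. For $n\ge4$, Lemma~\ref{lem:gain} with $k=n-\gamma/2$ and the bound $\gamma\le2$ give
\begin{align}
\|Q(f,g)\|_{L^2_{n-\gamma/2}}&\lesssim_n\|f\|_{L^2_4}\|g\|_{L^2_{n+\gamma/2}}+\|g\|_{L^2_4}\|f\|_{L^2_{n+\gamma/2}},\label{eq:polybil}\\
\|\mathcal K_fg\|_{L^2_{n-\gamma/2}}&\le\frac{16}{n-1}\|f\|_{L^1}\|g\|_{L^2_{n+\gamma/2}}+C_n\|f\|_{L^2_{n+\gamma/2}}\|g\|_{L^2_n}.\label{eq:K}
\end{align}
The bound \eqref{eq:K} also holds for $2Q^+(f,g)$. It holds for $2Q_>(f,g)$ with $\|f\|_{L^2_3}$ in the last term.

\begin{lemma}\label{lem:two}
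Let $p:=\jb v^{-2\ell}$. There are $c,C>0$ such that, whenever the first term on the right is finite,
\begin{align}
-\int\phi\,L_\mu(p\phi)&\ge c\int\jb v^\gamma p\phi^2-C\int\mu\phi^2,\label{eq:garding}\\
-\int\phi\,L_\mu(\mu\phi)&\ge c\int\jb v^\gamma\mu\phi^2-C\Big|\int\psi\mu\phi\Big|^2 .\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Let $g=p\phi$. By \eqref{eq:ell} at $|x|\ge5$ and by \eqref{eq:K}, the left side of \eqref{eq:garding} is at least
\[
3c_0\|g\|_{L^2_{\ell+\gamma/2}}^2-C\|g\|_{L^2_\ell}\|g\|_{L^2_{\ell+\gamma/2}}\ge c_0\|g\|_{L^2_{\ell+\gamma/2}}^2-C\int_{|v|\le R_1}g^2
\]
for some large $R_1$. This gives \eqref{eq:garding}.

The left side of \eqref{eq:gap} is the Dirichlet form
\[
\mathcal I_\gamma(\phi):=\frac14\iiint B_\gamma\mu\mu_*(\phi'+\phi_*'-\phi-\phi_*)^2\dd\omega\dd v_*\dd v .
\]
It is unchanged if a combination of the $\psi_i$ is subtracted from $\phi$, so we may assume $\int\psi\mu\phi=0$. The spectral gap for hard spheres \cite{Grad,BM} states that then $\mathcal I_1(\phi)\ge c\int\mu\phi^2$. We also have $\mathcal I_0(\phi)\le4\int\mu\phi^2$, and $\varrho^\gamma\ge\delta^{\gamma-1}(\varrho-\delta)$ for $\delta>0$. Taking $\delta$ small, we obtain $\mathcal I_\gamma(\phi)\gtrsim\int\mu\phi^2$.

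To gain the weight, integrate
\[
\tfrac14\phi^2\le(\phi'+\phi_*'-\phi-\phi_*)^2+\phi_*^2+(\phi')^2+(\phi_*')^2
\]
against $B_\gamma\mu\mu_*=B_\gamma\mu'\mu_*'$ over the set $\{|v_*|\le1,\ \frac14\le\sigma^2\le\frac34\}$. The left side gives at least $c\int\jb v^\gamma\mu\phi^2$. On this set, $\varrho\lesssim\min\{\jb v,\jb{v'},\jb{v_*'}\}$. So each of the last three terms gives at most $C\int\mu\phi^2$, after the pre-post change of variables in the last two. This proves \eqref{eq:gap}.
\end{proof}

\subsection{The additive weight}

\begin{proof}[Proof of Proposition~\ref{prop:coll}]
In the variable $\xi$, the collision operator is multiplied by $\theta^{3+\gamma}\asymp\eps\lambda/\kappa$. For \eqref{eq:coer}--\eqref{eq:gainsup} we may thus take $(u,\theta)=(0,1)$ and $m=\mu+\kappa^2p$, and omit the factors $\eps^{-1}$ and $\lambda/\kappa$.

\emph{Proof of \eqref{eq:orth}.} We have $\Pi g-(g,\Psi)=\int g\psi\,\kappa^2p/m$. Since $\kappa^2p\le m$, this is bounded by $\kappa\|g\|_-(\int\jb v^\gamma|\psi|^2p)^{1/2}$.

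\emph{Proof of \eqref{eq:coer}.} Write $h=m\phi$. Then $\int\psi\mu\phi=(h,\Psi)=O(\kappa\|h\|)$ by \eqref{eq:orth}, and $\int\mu\phi^2\le\|h\|^2$. Adding $\kappa^2$ times \eqref{eq:garding} to \eqref{eq:gap}, we obtain
\[
-(L_\mu h,h)=-\int\phi\,L_\mu(\mu\phi)-\kappa^2\int\phi\,L_\mu(p\phi)\ge c\|h\|_+^2-C\kappa^2\|h\|^2 .
\]
The last term is absorbed, since $\kappa\le\eps$.

\emph{Proof of \eqref{eq:bil}.} Write $g=m\phi=g_1+\kappa g_2$, with $g_1=\mu\phi$ and $g_2=\kappa p\phi$, and do the same for $\tilde g$. Then $\int g_1^2/\mu+\int g_2^2/p=\|g\|^2$, and likewise with the weight $\jb v^\gamma$. We split
\[
Q(g,\tilde g)=Q(g_1,\tilde g_1)+\kappa\big[Q(g_2,\tilde g)+Q(g_1,\tilde g_2)\big].
\]
Since $\|\kappa F\|_-\le\|F\|_{L^2_{\ell-\gamma/2}}$, the second part is controlled by \eqref{eq:polybil}. The first part equals $\mu\iint B_\gamma\mu_*(\phi_*'\tilde\phi'-\phi_*\tilde\phi)$. The Cauchy--Schwarz inequality and the pre-post change of variables give
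\[
\|Q(g_1,\tilde g_1)\|_-^2\lesssim\int\frac{Q(g_1,\tilde g_1)^2}{\nu[\mu]\mu}\le4\iint|v-v_*|^\gamma\mu\mu_*\phi_*^2\tilde\phi^2\lesssim\|g\|^2\|\tilde g\|_+^2+\|g\|_+^2\|\tilde g\|^2 .
\]

\emph{Proof of \eqref{eq:gainsup}.} Carleman's representation \cite{Car} in polar coordinates (see, e.g., \cite[(4.1)]{Zhu} for $\gamma=1$) reads
\[
Q^+(g,g)(v)=\frac1\pi\int_{\mathbb S^2}\int_{\mathbb S^2\cap e_1^\perp}\int_0^\infty\!\!\int_0^\infty|v'-v_*'|^{\gamma-1}g(v')g(v_*')\,\varrho_1\varrho_2\dd\varrho_1\dd\varrho_2\dd e_2\dd e_1,
\]
where $v'=v+\varrho_1e_1$ and $v_*'=v+\varrho_2e_2$. We have $|v'-v_*'|^{\gamma-1}\le\jb{v'}\jb{v_*'}$. Put $J(e):=\int_0^\infty\jb{v+\varrho e}|g(v+\varrho e)|\varrho\dd\varrho$. Using $2J(e_1)J(e_2)\le J(e_1)^2+J(e_2)^2$, and then the Cauchy--Schwarz inequality with $\int_0^\infty\jb{v+\varrho e}^{-2}\dd\varrho\le\pi$, we find
\[
|Q^+(g,g)(v)|\le2\int_{\mathbb S^2}J(e)^2\dd e\le2\pi\|g\|_{L^2_2}^2\lesssim\|g\|^2 .
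\]

\emph{Proof of \eqref{eq:logm}.} By \eqref{eq:bg} and \eqref{eq:scales}, the left side is at most $C(1+\jb\xi^2M/m)$. If $|\xi|^2\ge8|\log\kappa|$, then
\[
\jb\xi^2M/m\le\kappa^{-2}\jb\xi^{2\ell+2}\mu(\xi)\lesssim\kappa^{-2}\e^{-|\xi|^2/4}\le1 .
\]
For the other $\xi$ we use $M\le m$.
\end{proof}

\subsection{The corrector and the quadratic term}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Let $V_\pm$ be the space of microscopic functions in $L^2_{\ell\pm\gamma/2}$. These spaces do not depend on $(t,x)$, and at each point $\|\cdot\|_\pm$ is an equivalent norm on $V_\pm$.

Let $F\in V_-$. By \eqref{eq:coer}, \eqref{eq:bil} and the Lax--Milgram theorem, there is a unique $h\in V_+$ with $(L_Mh-F,\tilde h)=0$ for all $\tilde h\in V_+$. This means that $L_Mh-F=m\,b\cdot\psi$ for some $b\in\R^5$. The left side is microscopic, so $\int m(b\cdot\psi)^2=0$ and $b=0$. Thus $L_M:V_+\to V_-$ is an isomorphism, and
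\begin{equation}\label{eq:inv}
\frac\lambda\kappa\|h\|_+\lesssim\|\eps^{-1}L_Mh\|_- .
\end{equation}
By \eqref{eq:polybil}, $L_M$ depends smoothly on $(t,x)$, and therefore so does its inverse.

The Euler equations say that $DM$ is microscopic. Hence $\chi:=\eps L_M^{-1}DM$ is smooth with values in $V_+$. It is invariant, and it vanishes for $|x|\ge5$. We differentiate $\eps^{-1}L_M\chi=DM$ and use $\|\partial_t^i\partial^\alpha DM\|_-\lesssim\lambda^{1+i}d^{-|\alpha|}$, \eqref{eq:bil} and \eqref{eq:inv}. By induction, $\|\partial_t^i\partial^\alpha\chi\|_+\lesssim\kappa\lambda^id^{-|\alpha|}$. In particular,
\[
\|\chi\|_{K,+}+\lambda^{-1}\|D\chi\|_{K,-}\lesssim\kappa .
\]
With $\beta:=(2-a)r\eta>0$, the squares of the three norms in the lemma are bounded by
\[
C\eps^{2-a}\Big(\sup_t\int_{|x|\le5}d^{-3+\beta}\dd x+\int_0^T\!\!\int_{|x|\le5}d^{-3-r+\beta}\dd x\dd t\Big).
\]
Both terms are finite, because for $\varrho<1$ the set $\{d\le\varrho\}$ has measure $O(\varrho^3)$ at each time and $O(\varrho^{3+r})$ in space-time.
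\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
Fix $(t,x_0)$, and let $B$ be the ball around $x_0$ of radius $d/(2|\log\kappa|)$. By \eqref{eq:scales} and \eqref{eq:logm}, the quantities $d$, $\theta$, $\kappa$, $\jb\xi$ and $m$ vary only by bounded factors on $B$, uniformly in $v$. So the embedding $H^2(B)\subset L^\infty(B)$ for Hilbert-valued functions gives
\[
\|g(t,x_0)\|_{K-2}^2\lesssim|\log\kappa|^3d^{-3}\int_B\|g\|_K^2\dd x,
\]
and likewise for the $+$ norms. Since $a>1$, we have $\kappa^{-1}|\log\kappa|^3d^{-3}\lesssim\Omega$. Hence
\begin{equation}\label{eq:sob}
\sup_x\frac1\kappa\|g\|_{K-2}^2\lesssim\int\Omega\|g\|_K^2\dd x,\qquad \sup_x\frac\lambda\kappa\|g\|_{K-2,+}^2\lesssim\int\Omega\lambda\|g\|_{K,+}^2\dd x .
\end{equation}
The first bound contains \eqref{eq:pt}. Since $L_g\tilde g$ is microscopic, \eqref{eq:bil} and the Leibniz rule give
\[
\|\eps^{-1}L_g\tilde g\|_Y^2\lesssim\sum_{i+j\le K}\iint\Omega\,\frac\lambda\kappa\big(\|g\|_i^2\|\tilde g\|_{j,+}^2+\|\tilde g\|_i^2\|g\|_{j,+}^2\big)\dd x\dd t .
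\]
If $i\le K-2$, apply the first bound in \eqref{eq:sob} to the factor of order $i$. Otherwise $j\le1$, and we apply the second bound to the factor of order $j$.
\end{proof}

\section{The moment equations and the Euler linearization}\label{sec:euler}

Repeated indices $i,j$ are summed over $1,2,3$. With the decomposition \eqref{eq:dec}, the equation in \eqref{eq:lin} becomes
\begin{equation}\label{eq:split}
Dz\cdot\Psi+z\cdot D\Psi+Dh=\eps^{-1}L_Mh+F .
\end{equation}
Since $\partial_th$ is microscopic, applying $\Pi$ gives
\begin{equation}\label{eq:mom}
\partial_tz+A_j\partial_jz+A_0z=\Pi F-\Pi(v\cdot\nabla h),
\end{equation}
where $A_0z:=\Pi(z\cdot D\Psi)$. By Gaussian integration,
\[
A_j:=\int v_j\,\psi\otimes\psi\,M\dd\xi=u_j\,\mathrm{Id}+\cs\theta J_j,\qquad J_j:=e_j\otimes e_4+e_4\otimes e_j,
\]
where $e_1,\dots,e_5$ is the standard basis of $\R^5$. The matrix $n_jJ_j$ has norm $|n|$. Moreover,
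\begin{equation}\label{eq:A}
|\nabla^kA_j|\lesssim\lambda d^{1-k},\qquad|\nabla^kA_0|\lesssim\lambda d^{-k},\qquad|\Pi(v\cdot\nabla h)|_{K-1}\lesssim\lambda\|h\|_{K,+}.
\end{equation}

In the core, put $s:=\log(T/\tau)$ and $Z(s,y):=z(t,x)$. The background is exactly self-similar there, so $\mathcal A_0:=\tau A_0$ is a smooth function of $y$ alone. Equation \eqref{eq:mom} becomes
\begin{equation}\label{eq:ss}
\partial_sZ+\mathcal A_j\partial_jZ+\mathcal A_0Z=\mathcal N\quad\text{in }\mathbb B:=\{|y|<R\},
\end{equation}
where
\[
\mathcal A_j:=(y_j/r+U_j)\,\mathrm{Id}+\cs\vartheta J_j,\qquad \mathcal N:=\tau\big(\Pi F-\Pi(v\cdot\nabla h)\big).
\]

\subsection{Pointwise repulsivity}
For $k\ge1$, define the pointwise quantities
\[
[Z]_k^2:=\sum_{|\alpha|=k}\frac{|\partial^\alpha Z|^2}{\alpha!},\qquad \mathcal Q_k(Z):=\sum_{|\alpha|=k}\frac{\alpha_i}{\alpha!}\,\partial^\alpha Z\cdot(\partial_i\mathcal A_j)\,\partial^{\alpha-e_i+e_j}Z .
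\]

\begin{lemma}\label{lem:rep}
We have $\mathcal Q_k(Z)\ge(c_*k-\cs\|\nabla\vartheta\|_{L^\infty})[Z]_k^2$ pointwise.
\end{lemma}

\begin{proof}
In this proof $\beta$ runs over the multi-indices of length $k-1$, and $Z^\beta:=\partial^\beta Z/\sqrt{\beta!}$. Then
\[
\mathcal Q_k(Z)=\sum_\beta\partial_iZ^\beta\cdot(\partial_i\mathcal A_j)\partial_jZ^\beta,\qquad \sum_\beta|\nabla Z^\beta|^2=k[Z]_k^2 .
\]
We have $\partial_i\mathcal A_j=(\delta_{ij}/r+\partial_iU_j)\,\mathrm{Id}+\cs(\partial_i\vartheta)J_j$. So \eqref{eq:rep} gives
\begin{equation}\label{eq:Qk}
\mathcal Q_k(Z)\ge(c_*+\cs|\nabla\vartheta|)\,k[Z]_k^2-\cs|\nabla\vartheta|\sum_\beta|\nabla Z^\beta|\,|J_j\partial_jZ^\beta| .
\end{equation}
Now $|J_j\partial_jZ^\beta|^2=|\nabla Z^\beta_4|^2+|\partial_jZ^\beta_j|^2$. Since $\sum_j(\beta_j+1)=k+2$, the Cauchy--Schwarz inequality gives
\[
|\partial_jZ^\beta_j|^2\le(k+2)\sum_{j=1}^3\frac{|\partial^{\beta+e_j}Z_j|^2}{(\beta+e_j)!}.
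\]
Hence $\sum_\beta|J_j\partial_jZ^\beta|^2\le(k+2)[Z]_k^2$. The sum in \eqref{eq:Qk} is therefore at most $\sqrt{k(k+2)}\,[Z]_k^2\le(k+1)[Z]_k^2$.
\end{proof}

\subsection{The flow on the ball}
Let $\mathscr H$ be the space of radial fields in $H^{K-1}(\mathbb B;\R^5)$.

\begin{lemma}\label{lem:euler}
For every sufficiently large $K$ there are $a\in(1,2)$, a bounded finite-rank projection $\Pu$ on $\mathscr H$, and a space $\mathcal Z$ as in Proposition~\ref{prop:lin} with $\dim\mathcal Z=\operatorname{rank}\Pu$, such that the following holds. If $Z\in C([0,s_1];\mathscr H)$ solves \eqref{eq:ss} with $\mathcal N\in L^2(0,s_1;\mathscr H)$ and $Z(0)=\zeta|_{\mathbb B}$ for some $\zeta\in\mathcal Z$, then
\begin{equation}\label{eq:dich}
\|\zeta\|_{\mathcal Z}^2+\int_0^{s_1}\e^{a\eta s}\|Z\|_{\mathscr H}^2\dd s\lesssim\e^{a\eta s_1}\|\Pu Z(s_1)\|_{\mathscr H}^2+\int_0^{s_1}\e^{a\eta s}\|\mathcal N\|_{\mathscr H}^2\dd s,
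\end{equation}
with a constant independent of $s_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the semigroup.} By the choice of $R$, the symmetric matrix $y_j\mathcal A_j$ is nonnegative on $\partial\mathbb B$. So the boundary terms in all energy estimates on $\mathbb B$ have the good sign. In particular, solutions in $C_sH^1(\mathbb B)$ are unique, and $\|Z(s)\|_{L^2}\le\e^{Cs}\|Z(0)\|_{L^2}$ when $\mathcal N=0$. For existence, extend the data and the coefficients to $\R^3$ with compact support, solve the linear symmetric hyperbolic system there, and restrict to $\mathbb B$. We obtain a strongly continuous semigroup $S(s)$ on $\mathscr H$, and Duhamel's formula holds for \eqref{eq:ss}.

\emph{Step 2: quasi-compactness.} Let $k=K-1$ and $\mathcal N=0$. We differentiate \eqref{eq:ss} $k$ times and use Lemma~\ref{lem:rep}. For smooth solutions, and with $C$ independent of $k$, this gives
\[
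\frac12\frac{\mathrm d}{\mathrm ds}\int_{\mathbb B}[Z]_k^2\le(C-c_*k)\int_{\mathbb B}[Z]_k^2+C_k\|Z\|_{H^k}\|Z\|_{H^{k-1}} .
\]
If $c_*k\ge C+2$, then by interpolation the right side is at most $-\int_{\mathbb B}[Z]_k^2+C_k'\|Z\|_{L^2}^2$. By Gr\"onwall's inequality and density,
\[
\|S(s)Z_0\|_{\mathscr H}\lesssim\e^{-s}\|Z_0\|_{\mathscr H}+\e^{Cs}\|Z_0\|_{L^2}.
\]
Let $n\in\mathbb N$. By Rellich's theorem, $\e^{Cn}\|Z_0\|_{L^2}\le\e^{-n}\|Z_0\|_{\mathscr H}$ on a closed subspace of finite codimension. Thus $S(1)^n$ lies within $O(\e^{-n})$ of an operator of finite rank, and the essential spectral radius of $S(1)$ is at most $\e^{-1}$. Outside the closed disc of that radius, the spectrum of $S(1)$ consists of isolated eigenvalues of finite algebraic multiplicity \cite[Section IV.1]{EN}.

\emph{Step 3: the dichotomy.} Since $0<\eta<1$, we can choose $a\in(1,2)$ so that, with $b:=a\eta/2$, the circle of radius $\e^{-b}$ misses the spectrum of $S(1)$. Let $\Pu$ be the Riesz projection for the spectrum outside this circle. It is real, has finite rank and commutes with $S(s)$, and $S(s)$ is invertible on its range. For some $\delta_0>0$ and all $s\ge0$,
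\[
\|S(s)(1-\Pu)\|\lesssim\e^{-(b+\delta_0)s},\qquad \|S(-s)\Pu\|\lesssim\e^{(b-\delta_0)s}.
\]
Restrictions of smooth radial fields supported in $\{|y|\le2R\}$ are dense in $\mathscr H$, as one sees by averaging over $SO(3)$. So $\Pu$ maps them onto its finite-dimensional range. Let $\mathcal Z$ be the span of preimages of a basis, with the norm $\|\zeta\|_{\mathcal Z}:=\|\Pu(\zeta|_{\mathbb B})\|_{\mathscr H}$. By Duhamel's formula,
\begin{align*}
\Pu Z(s)&=S(s-s_1)\Pu Z(s_1)-\int_s^{s_1}S(s-s')\Pu\mathcal N(s')\dd s',\\
(1-\Pu)Z(s)&=S(s)(1-\Pu)Z(0)+\int_0^sS(s-s')(1-\Pu)\mathcal N(s')\dd s' .
\end{align*}
Multiply by $\e^{bs}$ and apply Young's convolution inequality. The first line bounds $\Pu Z$ and, at $s=0$, also $\|\zeta\|_{\mathcal Z}$. Since $\|Z(0)\|_{\mathscr H}\lesssim\|\zeta\|_{\mathcal Z}$, the second line bounds $(1-\Pu)Z$.
\end{proof}

\section{The energy estimate}\label{sec:energy}

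By Lemma~\ref{lem:cauchy}, for given $F$ and $g(0)$ the equation $Dg=\eps^{-1}L_Mg+F$ has a unique solution with finite $X$ norm on each interval $[0,t_1]$, $t_1<T$. We decompose it as in \eqref{eq:dec} and set
\[
\mathcal D:=\lambda|z|_K^2+\frac\lambda\kappa\|h\|_{K,+}^2,\qquad \mathcal F:=\lambda^{-1}\big(|\Pi F|_K^2+\kappa\|F\|_{K,-}^2\big).
\]

\begin{proposition}\label{prop:energy}
Let $K$ be sufficiently large, $a\in(1,2)$, and $\eps$ small. Then, uniformly in $t_1<T$,
\begin{equation}\label{eq:energy}
\sup_{t\le t_1}\int\Omega\|g\|_K^2\dd x+\iint_{t\le t_1}\Omega\mathcal D\lesssim\|g(0)\|_{\rm in}^2+\|F\|_Y^2+\iint_{\mathcal C\cap\{t\le t_1\}}\Omega\lambda|z|_{K-1}^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $|\alpha|\le K$, put
\[
G_\alpha:=\partial^\alpha z\cdot\Psi+\partial^\alpha h,\qquad z_\alpha:=d^{|\alpha|}\partial^\alpha z,\qquad h_\alpha:=d^{|\alpha|}\partial^\alpha h .
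\]
Let $q:=\tau\lambda\in[0,1]$ and $w_\alpha:=2|\alpha|\log d+Nq$. We define
\[
E:=\sum_{|\alpha|\le K}\frac{\delta^{|\alpha|}}{\alpha!}\int\Omega\e^{w_\alpha}\|G_\alpha\|^2\dd x .
\]
The constants are chosen in the order $K$, $\delta$, $N$, $\eps$. Since $\Pi G_\alpha=\partial^\alpha z$, we have $E\asymp_{\delta,N}\int\Omega\|g\|_K^2\dd x$. All weights are locally Lipschitz, so
\[
\frac12E'=\int\Omega\e^{Nq}\sum_{|\alpha|\le K}\frac{\delta^{|\alpha|}}{\alpha!}\mathcal J_\alpha\dd x,\qquad \mathcal J_\alpha:=d^{2|\alpha|}\Big[(DG_\alpha,G_\alpha)+\tfrac12\big((\Lambda+Dw_\alpha)G_\alpha,G_\alpha\big)\Big],
\]
where $\Lambda:=D\log(\Omega\theta^{-3}/m)$. We estimate $\mathcal J_\alpha$ pointwise in $(t,x)$. We repeatedly use
\begin{equation}\label{eq:small}
\lambda\|h\|_{K,+}\big(|z|_K+\|h\|_{K,+}\big)+\kappa\lambda|z|_K^2\lesssim\kappa^{1/2}\mathcal D .
\end{equation}

\emph{Step 1: the equation for $G_\alpha$.} Applying $\partial^\alpha$ to \eqref{eq:split}, we get
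\begin{equation}\label{eq:G}
DG_\alpha=\eps^{-1}\partial^\alpha(L_Mh)+\mathcal R_\alpha,
\end{equation}
where
\[
\mathcal R_\alpha:=\partial^\alpha F-\sum_{0<\beta\le\alpha}\binom\alpha\beta\big(D\partial^{\alpha-\beta}z\cdot\partial^\beta\Psi+\partial^{\alpha-\beta}z\cdot\partial^\beta D\Psi\big).
\]
We express $\partial_t\partial^{\alpha-\beta}z$ by means of \eqref{eq:mom}. Then at most $K$ derivatives of $z$ and $h$ occur, and \eqref{eq:elem} and \eqref{eq:A} give
\begin{equation}\label{eq:R}
d^{|\alpha|}\|\mathcal R_\alpha\|_-\lesssim\lambda|z|_K+\lambda\|h\|_{K,+}+\|F\|_{K,-}\lesssim(\lambda\mathcal D)^{1/2}+(\lambda\mathcal F/\kappa)^{1/2}.
\end{equation}
To find $\Pi\mathcal R_\alpha$, apply $\Pi$ to \eqref{eq:G} and compare the result with $\partial^\alpha$ applied to \eqref{eq:mom}:
\begin{align*}
\Pi\mathcal R_\alpha&=(\partial_t+A_j\partial_j+A_0)\partial^\alpha z+\Pi(v\cdot\nabla\partial^\alpha h)\\
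&=\partial^\alpha\Pi F-[\partial^\alpha,A_j\partial_j+A_0]z-[\partial^\alpha,\Pi](v\cdot\nabla h).
\end{align*}
By \eqref{eq:elem} and \eqref{eq:A}, it follows that
\begin{equation}\label{eq:PiR}
d^{|\alpha|}\Pi\mathcal R_\alpha=-\alpha_i(\partial_iA_j)z_{\alpha-e_i+e_j}+O\big(\lambda|z|_{K-1}+\lambda\|h\|_{K,+}+|\Pi F|_K\big).
\end{equation}
By \eqref{eq:orth}, the quantity $d^{2|\alpha|}(\mathcal R_\alpha,G_\alpha)$ differs from $z_\alpha\cdot d^{|\alpha|}\Pi\mathcal R_\alpha$ by at most
\[
Cd^{|\alpha|}\|\mathcal R_\alpha\|_-\big(\kappa|z_\alpha|+\|h_\alpha\|_+\big)\lesssim d^{|\alpha|}\|\mathcal R_\alpha\|_-(\kappa\mathcal D/\lambda)^{1/2}.
\]
Together with \eqref{eq:small}, \eqref{eq:R} and \eqref{eq:PiR}, this gives
\begin{equation}\label{eq:step1}
d^{2|\alpha|}(\mathcal R_\alpha,G_\alpha)\le-\alpha_i\,z_\alpha\cdot(\partial_iA_j)z_{\alpha-e_i+e_j}+C\big(\lambda|z|_{K-1}|z|_K+\kappa^{1/2}\mathcal D+\sqrt{\mathcal F\mathcal D}\big).
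\end{equation}

\emph{Step 2: the collision term.} The function $\eps^{-1}d^{|\alpha|}\partial^\alpha(L_Mh)$ is microscopic. By \eqref{eq:bil}, it equals $\eps^{-1}L_Mh_\alpha$ up to an error whose $\|\cdot\|_-$ norm is $O(\lambda\kappa^{-1}\|h\|_{|\alpha|-1,+})$; for $\alpha=0$ there is no error. We pair it with $h_\alpha$ using \eqref{eq:coer}, and with $z_\alpha\cdot\Psi$ using \eqref{eq:orth} and \eqref{eq:small}. This gives
\begin{equation}\label{eq:step2}
d^{2|\alpha|}\big(\eps^{-1}\partial^\alpha(L_Mh),G_\alpha\big)\le\frac\lambda\kappa\big(-c\|h_\alpha\|_+^2+C\|h\|_{|\alpha|-1,+}^2\big)+C\kappa^{1/2}\mathcal D .
\end{equation}
Given $K$, we fix $\delta$ so small that the first term on the right, summed with the coefficients $\delta^{|\alpha|}/\alpha!$, is at most $-c\lambda\kappa^{-1}\|h\|_{K,+}^2$.

\emph{Step 3: derivatives of the weights.} By \eqref{eq:bg}, \eqref{eq:scales} and \eqref{eq:logm},
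\[
|\Lambda|\lesssim\lambda\jb\xi\min\{\jb\xi^2,|\log\kappa|\},\qquad |Dw_\alpha|\lesssim_{K,N}\lambda\jb\xi,
\]
and the first constant is independent of $K$, $a$ and $N$. Since $\gamma\ge1$, \eqref{eq:small} shows that all terms containing $h_\alpha$ are $O_N(\kappa^{1/2}|\log\kappa|\,\mathcal D)$. Next, $m\ge M$ gives
\[
\tfrac12(\Lambda\,z_\alpha\cdot\Psi,z_\alpha\cdot\Psi)\le C_1\lambda|z_\alpha|^2,
\]
with $C_1$ independent of $K$, $a$ and $N$. Finally, by \eqref{eq:orth},
\[
(Dw_\alpha\,z_\alpha\cdot\Psi,z_\alpha\cdot\Psi)=z_\alpha\cdot(\partial_tw_\alpha+A_j\partial_jw_\alpha)z_\alpha+O_N(\kappa\mathcal D).
\]
Write $\mathcal Pw:=\partial_tw+(|u|+\cs\theta)|\nabla w|$. Combining these bounds with \eqref{eq:step1} and \eqref{eq:step2}, we arrive at
\begin{equation}\label{eq:sum}
\sum_{|\alpha|\le K}\frac{\delta^{|\alpha|}}{\alpha!}\mathcal J_\alpha\le\mathcal T-c\,\frac\lambda\kappa\|h\|_{K,+}^2+C_N\kappa^{1/4}\mathcal D+C\sqrt{\mathcal F\mathcal D},
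\end{equation}
where
\[
\mathcal T:=\sum_{|\alpha|\le K}\frac{\delta^{|\alpha|}}{\alpha!}\Big[\big(\tfrac12\mathcal Pw_\alpha+C_1\lambda\big)|z_\alpha|^2-\alpha_i\,z_\alpha\cdot(\partial_iA_j)z_{\alpha-e_i+e_j}\Big]+C\lambda|z|_{K-1}|z|_K .
\]

\emph{Step 4: the core.} Here $d=R\tau^{1/r}$, $q$ is constant and $\lambda\le1/\tau$. Moreover,
\[
\tfrac12\mathcal Pw_\alpha=-\frac{|\alpha|}{r\tau},\qquad \tau\,\partial_{x_i}A_j=\partial_{y_i}\mathcal A_j-\frac{\delta_{ij}}r\,\mathrm{Id},\qquad z_\alpha=R^{|\alpha|}\partial_y^\alpha Z .
\]
The two terms containing $1/r$ cancel. So the terms with $|\alpha|=K$ in the sum defining $\mathcal T$ add up to at most
\[
\tau^{-1}\delta^KR^{2K}\big(C_1[Z]_K^2-\mathcal Q_K(Z)\big).
\]
We require $c_*K\ge C_1+\cs\|\nabla\vartheta\|_{L^\infty}+1$. Then Lemma~\ref{lem:rep} and Young's inequality give
\[
\mathcal T\le-c\lambda|z|_K^2+C\lambda|z|_{K-1}^2\quad\text{in }\mathcal C .
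\]

\emph{Step 5: outside the core.} For $|x|>1$ we have $q=\tau$ and $\lambda=1$, so $\mathcal Pq=-\lambda$. For $R\tau^{1/r}<|x|<1$ we have $q=\tau|x|^{-r}$. By the choice of $R$, we also have $|u|+\cs\theta\le R\tau^{1/r-1}/(2r)$ there. Hence
\[
\mathcal Pq\le-\lambda+\frac{R\tau^{1/r}}{2|x|}\lambda\le-\frac\lambda2 .
\]
Outside the core we thus have $\mathcal T\le(C-cN)\lambda|z|_K^2$, with $c$ and $C$ independent of $N$. We fix $N$ so that $\mathcal T\le-\lambda|z|_K^2$ there.

We insert Steps 4 and 5 into \eqref{eq:sum}. For small $\eps$, since $\kappa\le\eps$, we obtain
\[
E'+c\int\Omega\mathcal D\dd x\le C\int\Omega\mathcal F\dd x+C\int_{|y|<R}\Omega\lambda|z|_{K-1}^2\dd x .
\]
Integration in time gives \eqref{eq:energy}.
\end{proof}

\section{Correction of the unstable modes}\label{sec:modes}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Take $K\ge6$ large enough for Lemma~\ref{lem:euler} and Proposition~\ref{prop:energy}, and take $a$, $\Pu$ and $\mathcal Z$ from Lemma~\ref{lem:euler}. For $\zeta\in\mathcal Z$, let $g_\zeta$ be the solution of \eqref{eq:lin} given by Lemma~\ref{lem:cauchy}. It is invariant by uniqueness. Let $Z_\zeta$ be its moment field in the core. Then $Z_\zeta(0)=\zeta|_{\mathbb B}$. Locally in $s$ we have $Z_\zeta\in L^\infty_sH^K(\mathbb B)$ and, by \eqref{eq:ss}, $\partial_sZ_\zeta\in L^2_s\mathscr H$. So Lemma~\ref{lem:euler} applies.

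In the core, $\Omega\lambda\dd x\dd t\asymp\eps^{-a}\e^{a\eta s}\dd y\dd s$ and $\tau\lambda\asymp1$. By \eqref{eq:A}, $|\mathcal N|_{K-1}^2\lesssim\lambda^{-1}(\mathcal F+\kappa\mathcal D)$. Fix $t_1<T$, let $s_1:=\log(T/(T-t_1))$, and put
\[
\mathcal B(s_1):=\eps^{-a}\e^{a\eta s_1}\|\Pu Z_\zeta(s_1)\|_{\mathscr H}^2 .
\]
Multiplying \eqref{eq:dich} by $\eps^{-a}$, we get
\[
\eps^{-a}\|\zeta\|_{\mathcal Z}^2+\iint_{\mathcal C\cap\{t\le t_1\}}\Omega\lambda|z|_{K-1}^2\lesssim\mathcal B(s_1)+\|F\|_Y^2+\eps\iint_{t\le t_1}\Omega\mathcal D .
\]
We combine this with \eqref{eq:energy} and the bound $\|I\zeta\|_{\rm in}^2\lesssim\eps^{-a}\|\zeta\|_{\mathcal Z}^2$. For small $\eps$ the last term is absorbed. Since $\lambda\|g\|_{K,+}^2\lesssim\mathcal D$, the result is
\begin{equation}\label{eq:apriori}
\|g_\zeta\|_{X(0,t_1)}^2+\eps^{-a}\|\zeta\|_{\mathcal Z}^2\lesssim\|F\|_Y^2+\|h_0\|_{\rm in}^2+\mathcal B(s_1),
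\end{equation}
uniformly in $t_1$. Here $X(0,t_1)$ denotes the $X$ norm taken over $[0,t_1]$.

\emph{Existence.} The map $\zeta\mapsto\Pu Z_\zeta(s_1)$ is affine, and it acts between two spaces of the same finite dimension. Its linear part is injective, by \eqref{eq:apriori} with $F=0$ and $h_0=0$. So there is $\zeta(t_1)\in\mathcal Z$ for which $\mathcal B(s_1)=0$. By \eqref{eq:apriori} these vectors are bounded, and they converge to some $\zeta$ along a sequence $t_1\uparrow T$. On each fixed interval $[0,t_2]$ with $t_2<T$, the solution depends affinely, hence continuously, on $\zeta$. Passing to the limit in \eqref{eq:apriori} and letting $t_2\uparrow T$, we obtain the claimed estimate.

\emph{Uniqueness.} Suppose that $F=0$, $h_0=0$ and $g_\zeta\in X$. Then $\int_0^\infty\e^{a\eta s}\|Z_\zeta\|_{\mathscr H}^2\dd s<\infty$, so $\mathcal B(s_1)\to0$ along a sequence $s_1\to\infty$. By \eqref{eq:apriori}, $\zeta=0$ and $g_\zeta=0$.
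\end{proof}

\appendix
\section{The linear Cauchy problem and regularity}\label{app}

In this appendix $\eps$ and $t_1<T$ are fixed, and constants may depend on them. Let
\[
\mathcal X_n:=L^\infty(0,t_1;\LL_n)\cap L^2(0,t_1;\LL_{n+\gamma/2}),\qquad \mathcal Y_n:=L^2(0,t_1;\LL_{n-\gamma/2}).
\]
If $G\in\mathcal X_n$ and $DG\in\mathcal Y_n$, then $G$ is absolutely continuous along almost every characteristic. This gives a meaning to $G(t)$ and justifies the energy identities here and in Section~\ref{sec:energy}. On $[0,t_1]$ we have $\Omega\asymp\jb x^4$ and $m\asymp\jb v^{-2\ell}$. So the $X$ and $Y$ norms on this interval are equivalent to the sums of the $\mathcal X_\ell$ and $\mathcal Y_\ell$ norms of the $x$-derivatives of order at most $K$.

\begin{lemma}\label{lem:basic}
Let $f\in L^\infty_{t,x}L^2_4$ satisfy, for some $c_1>0$,
\begin{equation}\label{eq:adm}
\nu[f]\asymp\jb v^\gamma,\qquad \nu[f]\ge c_1\|f\|_{L^1_v}\jb v^\gamma,
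\end{equation}
and let $n\ge4+64/c_1$. Let $\mathcal K$ be $2Q_>(f,\cdot)$. If $f\in L^\infty_{t,x}L^2_{n+\gamma/2}$, then $\mathcal K$ may also be $\mathcal K_f$ or $2Q^+(f_+,\cdot)$.
\begin{enumerate}[\upshape(a)]
\item The problem $\eps DG+\nu[f]G=\mathcal KG+F$, $G(0)=G_0$, has a unique solution in $\mathcal X_n$ for all $F\in\mathcal Y_n$ and $G_0\in\LL_n$. It satisfies $\|G\|_{\mathcal X_n}\lesssim\|G_0\|_{\LL_n}+\|F\|_{\mathcal Y_n}$.
\item If $0\le G\in\mathcal X_n$, $DG\in\mathcal Y_n$, $G(0)=0$ and $\eps DG+\nu[f]G\le\mathcal KG$, then $G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:adm}, at each $(t,x)$,
\[
\|\nu[f]^{-1/2}\mathcal KG\|_{L^2_n}\le\tfrac14\|\nu[f]^{1/2}G\|_{L^2_n}+C\|G\|_{L^2_n}.
\]
Replacing $G$ by $\e^{-Nt}\jb x^2G$ turns the coefficient $\nu[f]$ into $\mathfrak b:=\nu[f]+\eps(N-2v\cdot x/\jb x^2)$. Since $\gamma>1$, we have $\mathfrak b\ge\frac12(\nu[f]+\eps N)$ for large $N$. Increasing $N$, we get
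\[
\|\mathfrak b^{-1/2}\mathcal KG\|_{L^2_n}\le\tfrac34\|\mathfrak b^{1/2}G\|_{L^2_n}.
\]
The equation $\eps DG+\mathfrak bG=F$ is solved along characteristics. Its solution obeys
\[
\eps\|G(t)\|_{L^2_xL^2_n}^2+\int_0^t\|\mathfrak b^{1/2}G\|_{L^2_xL^2_n}^2\le\eps\|G_0\|_{L^2_xL^2_n}^2+\int_0^t\|\mathfrak b^{-1/2}F\|_{L^2_xL^2_n}^2 .
\]
So (a) follows from the contraction principle. The same inequality holds for nonnegative subsolutions, which gives (b).
\end{proof}

By \eqref{eq:ell} and \eqref{eq:freq}, both $M$ and the function $f$ of Proposition~\ref{prop:reg} satisfy \eqref{eq:adm} with $c_1=c_0$. For them, every $n\ge\ell-1$ meets the lower bound in Lemma~\ref{lem:basic}.

\begin{lemma}\label{lem:cauchy}
If $F\in Y$ and $\|g_0\|_{\rm in}<\infty$, then the problem $Dg=\eps^{-1}L_Mg+F$, $g(0)=g_0$, has a unique solution with $\partial^\alpha g\in\mathcal X_\ell$ for $|\alpha|\le K$.
\end{lemma}

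\begin{proof}
Lemma~\ref{lem:basic} gives a unique solution in $\mathcal X_\ell$. Suppose that its derivatives of order at most $k<K$ lie in $\mathcal X_\ell$, and let $|\alpha|=k$. A difference quotient of $\partial^\alpha g$ in $x$ solves the same equation with a new source. This source consists of a difference quotient of $\partial^\alpha F$ and of collision terms between derivatives of $M$ and derivatives of $g$ of order at most $k$, possibly translated or averaged. By \eqref{eq:polybil}, it is bounded in $\mathcal Y_\ell$ uniformly in the step. Lemma~\ref{lem:basic} then gives $\nabla\partial^\alpha g\in\mathcal X_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $G:=f-\mu$. Then $\partial^\alpha G\in\mathcal X_\ell$ for $|\alpha|\le K$, and $f\in L^\infty_{t,x}L^2_\ell$.

\emph{Positivity.} The negative part satisfies $f_-\le|G|$, $f_-(0)=0$ and
\[
\eps Df_-+\nu[f]f_-=-\mathbf 1_{\{f<0\}}Q^+(f,f)\le2Q^+(f_+,f_-).
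\]
Lemma~\ref{lem:basic}(b) with $n=\ell-1$ gives $f_-=0$.

\emph{Moments.} Since $Q^+(f,f)=2Q_>(f,f)$ and $Q(\mu,\mu)=0$, we have
\[
\eps DG+\nu[f]G=2Q_>(f,G)+\big[2Q_>(G,\mu)-\nu[G]\mu\big].
\]
By Lemma~\ref{lem:gain}, the bracket lies in $\mathcal Y_n$ for every $n$. Existence in $\mathcal X_n$ and uniqueness in $\mathcal X_\ell$ show that $G$ belongs to
\[
\mathcal X_\infty:=\bigcap_nL^\infty(0,t_1;\LL_n).
\]
By interpolation, $\partial^\alpha G\in\mathcal X_\infty$ for $|\alpha|\le K-1$. In particular, $f\in L^\infty_{t,x}L^2_n$ for every $n$.

\emph{Derivatives in $(x,v)$.} We prove that $\partial_x^\alpha\partial_v^\beta G\in\mathcal X_\infty$ by lexicographic induction on $(|\beta|,|\alpha|)$. The cases $\beta=0$, $|\alpha|<K$ are already known. Write $\partial_x^\alpha\partial_v^\beta=\partial\,\partial'$ with $\partial$ of order one. Let $\Delta$ be a difference quotient for $\partial$ with step at most $1$. Let a bar denote the mean of a function and of its corresponding translate. As $Q$ commutes with translations in $x$ and $v$, the equation $\eps DG=L_\mu G+Q(G,G)$ gives
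\[
\eps\Delta DG=L_{\bar f}\Delta G+L_{\Delta\mu}\bar G .
\]
Therefore $H:=\partial'\Delta G\in\mathcal X_\infty$ solves $\eps DH=L_{\bar f}H+F$. Since $f\ge0$, the function $\bar f$ satisfies \eqref{eq:adm} with $c_1=c_0/4$. Up to translations and averages, the source $F$ is a sum of terms of three kinds:
\begin{itemize}
\item derivatives of $G$ with fewer than $|\beta|$ derivatives in $v$, which come from the commutator with $v\cdot\nabla_x$;
\item collision terms between a derivative of $\mu$ and an earlier derivative of $G$;
\item collision terms between two earlier derivatives of $G$ whose multi-indices add up to $(\alpha,\beta)$.
\end{itemize}
In a term of the third kind, one factor can take two more $x$-derivatives and still be earlier than $(\alpha,\beta)$. Indeed, if $\beta\ne0$, then one factor has fewer than $|\beta|$ derivatives in $v$. If $\beta=0$, then $|\alpha|\ge6$, and one factor has order at most $|\alpha|/2\le|\alpha|-3$. That factor lies in $L^\infty_{t,x}L^2_n$ for every $n$. By \eqref{eq:polybil}, $F$ is bounded in every $\mathcal Y_n$, uniformly in the step. By Lemma~\ref{lem:basic}, $H$ is bounded in every $\mathcal X_n$. Letting the step tend to zero completes the induction.

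\emph{Derivatives in time.} We differentiate $\partial_tG=-v\cdot\nabla_xG+\eps^{-1}(L_\mu G+Q(G,G))$ repeatedly and use \eqref{eq:polybil}. This places all derivatives of $G$ in $(t,x,v)$ in $\mathcal X_\infty$. By Sobolev embedding, $f\in C^\infty([0,t_1]\times\R^6)$.
\end{proof}

\end{document}
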